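# A short proof of Sjamaar's convexity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sjamaar sharpened Kirwan's convexity theorem by describing the momentum set of a proper momentum map as a locally finite intersection of cones of highest weights. We give a short proof of the full statement. The global part is one Hessian computation: every local minimum of the distance from the momentum map to a regular element is a global minimum. The local part consists of maximizing one explicit function and estimating the Casimir operator on the powers of another.

## 1. Introduction

### 1.1. The theorem

Let $K$ be a compact connected Lie group with maximal torus $T$ and closed Weyl chamber $\mathfrak t_+$. Identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product. For $\xi\in\mathfrak k$, let $\xi_+$ be the point of $\mathfrak t_+$ conjugate to $\xi$. A vector $v$ has *weight* $\nu\in\mathfrak t$ if $\zeta v=i(\nu,\zeta)v$ for all $\zeta\in\mathfrak t$.

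Let $(M,\omega)$ be a connected Hamiltonian $K$-manifold with equivariant momentum map $\Phi$, so that $d(\Phi,\zeta)=\omega(\zeta_M,\cdot)$. Put
$$\phi(x)=\Phi(x)_+,\qquad \Delta(M)=\Phi(M)\cap\mathfrak t_+=\phi(M).$$
A unitary module $W$ of a compact group $L$, with Hermitian product linear in the first variable, has the momentum map $\Phi_W:W\to\mathfrak l$ given by
$$(\Phi_W(w),\eta)=\tfrac i2\langle\eta w,w\rangle .$$

Let $m\in M$ with $\mu=\Phi(m)\in\mathfrak t_+$. The centralizer $K_\mu$ is connected and contains $T$ and $K_m$. We use its Weyl chamber containing $\mathfrak t_+$. Give the symplectic slice
$$W=(\mathfrak k\cdot m)^\omega\big/\big(\mathfrak k\cdot m\cap(\mathfrak k\cdot m)^\omega\big)$$
a compatible $K_m$-invariant complex structure, and form the affine variety
$$Y_m=K_\mu^{\mathbb C}\times^{K_m^{\mathbb C}}W .$$
Embed $Y_m$ equivariantly as a closed subvariety of a unitary $K_\mu$-module $V$. Let $\Delta(Y_m)$ be the intersection of $\Phi_V(Y_m)$ with the chamber of $K_\mu$. The *local momentum cone* at $m$ is $\Delta_m=\mu+\Delta(Y_m)$. Let $\Gamma_m$ be the set of highest weights of the $K_\mu$-module $\mathbb C[Y_m]$.

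**Theorem (Sjamaar [Sj]).** *Suppose that $\Phi$ is proper.*

**(0)** *For each $m\in\Phi^{-1}(\mathfrak t_+)$, with $\mu=\Phi(m)$, the cone spanned by $\Gamma_m$ is rational polyhedral and $\Delta_m=\mu+\operatorname{cone}\Gamma_m$. The sets $\Delta(M)$ and $\Delta_m$ coincide near $\mu$.*

**(1)** *We have*
$$\Delta(M)=\bigcap_{m\in\Phi^{-1}(\mathfrak t_+)}\Delta_m .$$
*The intersection is locally finite: only finitely many distinct cones occur as $\Phi(m)$ ranges over a bounded set. The set $\Delta(M)$ is closed, convex and locally polyhedral.*

**(2)** *If $\mu$ is a vertex of $\Delta(M)$ and $\Phi(m)=\mu$, then*
$$\mathfrak k_\mu=[\mathfrak k_\mu,\mathfrak k_\mu]+\mathfrak k_m,\tag{V}$$
*or equivalently $K_\mu=[K_\mu,K_\mu]K_m$. In particular, if the vertex $\mu$ is interior to $\mathfrak t_+$, then $T$ fixes $m$.*

**(3)** *Let $E$ be the set of $m\in\Phi^{-1}(\mathfrak t_+)$ that satisfy (V) with $\mu=\Phi(m)$. Then $\Phi(E)$ is discrete. If $M$ is compact, then $\Delta(M)$ is the convex hull of $\Phi(E)$.*

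Parts (1)–(3) are Theorem 6.7 of [Sj], the main theorem of that paper. Part (0) collects the results of [Sj] that make it explicit. We prove all four parts.

### 1.2. Previous proofs

Convexity is due to Atiyah [At] and Guillemin–Sternberg [GS1] for tori, to Guillemin–Sternberg and Mumford [NM] for projective manifolds, and to Kirwan [Ki2] for compact $M$. Brion [Br] refined the projective case. I know three routes to the theorem above, or to parts of it.

* **Sjamaar's proof** [Sj] uses Kirwan's stratification by $|\Phi|^2$ [Ki1] and Łojasiewicz's convergence theorem for gradient flows. It also uses the projective convexity theorem, the Kempf–Ness theorem, Luna's slice theorem, and a convexity theorem for Stein varieties.
* **Lerman, Meinrenken, Tolman and Woodward** [LMTW] give what I regard as the simplest previous proof of convexity and of the local determination of $\Delta(M)$. They use the abelian convexity theorem for orbifolds, symplectic cuts, and a principal cross-section theorem. Their main theorems do not include the description of the cones by highest weights.
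* **The local-to-global principle** of Condevaux–Dazord–Molino [CDM] and Hilgert–Neeb–Plank [HNP], streamlined in [BOR, BK], takes local openness and local connectedness of fibres as input. For the map $\phi$, the treatment in [BOR] imports this input from Sjamaar and from Knop [Kn].

### 1.3. What is new

The contribution is the proof. It uses none of the machinery just listed, no result proved in [Sj], and no earlier convexity theorem for momentum maps, not even the abelian one. It rests on two propositions, both proved in full.

* **Proposition A** says that local minima of $|\Phi-\lambda|$ are global when $\lambda$ is regular. It replaces the stratification and the gradient flow. It also lets us compare $\Delta(M)$ directly with the cone at a single point $m$. We therefore never have to compare cones along a fibre, which is where [Sj] uses Luna's theorem.
* **Proposition B** computes the momentum images of the local model and of $Y_m$ by one argument, with an estimate that gives local openness. It treats rational and irrational points alike. It replaces the projective, affine and Stein theory of [Sj, §§3–5].

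Several ideas are borrowed. Deducing connectedness from even indices goes back to [At], and the use of the squared distance to [Ki1, Ki2]. Maximizing the norm of a highest weight vector appears in Guillemin–Sjamaar [GSj], and products of norms with real exponents appear in [Sj, §3]. The Casimir estimate is a form of the uncertainty inequality of Delbourgo–Fox [DF]. Applying it to high powers is in the spirit of the laws of large numbers for highest weights in [KW, FW].

## 2. Standard facts

We use basic compact Lie group theory, including highest weights and the Peter–Weyl theorem. In particular,
$$|\xi-\lambda|\ge|\xi_+-\lambda|\qquad(\xi\in\mathfrak k,\ \lambda\in\operatorname{int}\mathfrak t_+).\tag{2.1}$$
Indeed, a point of the orbit of $\xi$ nearest to $\lambda$ commutes with $\lambda$, so it lies in $\mathfrak t$. If it were not in $\mathfrak t_+$, a root reflection would bring it nearer.

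We also quote four classical results.

**Normal form** (Marle [Ma], Guillemin–Sternberg [GS2]). Let $m,\mu,W$ be as in §1.1, let $L=K_m$, and let $\mathfrak q$ be the orthogonal complement of $\mathfrak l$ in $\mathfrak k_\mu$. An invariant neighbourhood of $m$ is equivariantly diffeomorphic to a neighbourhood of the zero section of $K\times^L(\mathfrak q\times W)$, in such a way that $m=[1,0,0]$ and
$$\Phi[k,z,w]=\operatorname{Ad}_k\big(\mu+z+\Phi_W(w)\big).\tag{2.2}$$

**Morse lemma with parameters** [Hö, Appendix C.6]. Suppose the Hessian of $f$ at a critical point $p$ is negative definite on a 2-plane. Then there are coordinates $(u,s)\in\mathbb R^2\times\mathbb R^{d-2}$ centred at $p$ in which $f=f(p)-|u|^2+g(s)$, with $g(0)=0$.

**Hilbert's finiteness theorem.** If a compact group acts continuously and locally finitely by automorphisms of a finitely generated commutative $\mathbb C$-algebra, then the invariant subalgebra is finitely generated.

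**Tietze–Nakajima theorem** (see [BK, §2]). A closed, connected subset of $\mathbb R^n$ is convex if each of its points has a convex relative neighbourhood.

## 3. Local minima are global

The first lemma expresses the familiar principle that a mountain pass has index at most one. It allows degenerate critical points.

**Lemma 1.** *Let $f:M\to[0,\infty)$ be smooth and proper on a connected manifold. Suppose that at each critical point either $f$ has a local minimum or its Hessian is negative definite on some 2-plane. Then every nonempty set $M_a=\{f\le a\}$ is connected, and every local minimum is global.*

*Proof.* The set $Z$ of local minima is the set of critical points with positive semidefinite Hessian, so it is closed.

Each $p\notin Z$ has an open neighbourhood $U$, disjoint from $Z$, such that $U\cap\{f<f(p)\}$ is connected. At a regular point this is clear. At a critical point, use the coordinates of §2 and take $U=\{|u|<2\varepsilon\}\times D$, where $D$ is a small ball on which $g<\varepsilon^2$. Increasing $|u|$ lowers $f$ and moves any point into the connected set $\{\varepsilon<|u|<2\varepsilon\}\times D$, on which $f<f(p)$.

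Let $x,y\in M_a$. Let $c$ be the infimum of those $t\ge a$ for which $x$ and $y$ lie in one component of $M_t$. A nested intersection of compact connected sets is connected, so $x$ and $y$ lie in one component of $M_c$.

Suppose $c>a$, and let $O$ be the component of $x$ in the open set $\{f<c\}$. A path in $O$ lies in some $M_t$ with $t<c$, so $y\notin O$. Since $f(y)<c$, also $y\notin\overline O$.

Let $p\in\overline O\setminus O$. Then $f(p)=c$ and $p\notin Z$. With $U$ as above, the connected set $U\cap\{f<c\}$ meets $O$ and hence lies in $O$. Since $U$ contains no local minimum, it follows that $U\cap M_c\subset\overline O$. Thus $\overline O$ is open and closed in $M_c$ and separates $x$ from $y$. This contradiction shows that $c=a$, so $M_a$ is connected.

Finally, $Z\cap f^{-1}(a)$ is open and closed in $M_a$. If it is nonempty, it is all of $M_a$, and so $a=\min f$. ∎

**Proposition A.** *Let $\Phi$ be proper and $\lambda\in\operatorname{int}\mathfrak t_+$. Then $f=\frac12|\Phi-\lambda|^2$ has connected sublevel sets, and each of its local minima is global.*

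*Proof.* We check the hypothesis of Lemma 1. We have $df=\omega(X,\cdot)$, where $X(y)=(\Phi(y)-\lambda)\cdot y$.

Let $x$ be a critical point, and put $\mu=\Phi(x)$ and $\beta=\mu-\lambda$. Then $\beta\in\mathfrak k_x\subset\mathfrak k_\mu$, so $[\lambda,\mu]=0$. Since $\lambda$ is regular, $\mu$ and $\beta$ lie in $\mathfrak t$. Thus the group $e^{t\beta}$ fixes $x$ and preserves $f$.

Work in the exponential chart at $x$ of an invariant Riemannian metric. There $\beta$ acts as a skew-symmetric linear operator, and
$$T_xM=N_0\oplus N_1,\qquad N_0=\ker\beta,\quad N_1=\operatorname{im}\beta .$$
The Hessian $H$ of $f$ at $x$, viewed as a symmetric operator, commutes with $\beta$. Hence it preserves $N_1$.

*Claim: $H$ is injective on $N_1$.* Let $v\in N_1$ with $Hv=0$. Differentiating $X$ at $x$ gives
$$\beta v+d\Phi_x(v)\cdot x=0.\tag{3.1}$$
So $\beta v\in\mathfrak k\cdot x\cap N_1$. The operator $\beta$ preserves this subspace and is injective on $N_1$, so $v$ lies in it too. Write $v=\zeta\cdot x$ with $\zeta\perp\mathfrak k_x$. Then $\beta v=[\beta,\zeta]\cdot x$ and $d\Phi_x(v)=[\zeta,\mu]$, and (3.1) says that $\eta=[\zeta,\lambda]$ lies in $\mathfrak k_x$. Now $[\mu,\eta]=0$ and $[\beta,\eta]\in\mathfrak k_x$, so
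$$|\eta|^2=(\zeta,[\lambda,\eta])=-(\zeta,[\beta,\eta])=0 .$$
Since $\lambda$ is regular, $\zeta\in\mathfrak t$. Hence $\beta v=0$, and so $v=0$. This proves the claim.

If $H$ has an eigenvector $v\in N_1$ with negative eigenvalue, then $H$ is negative definite on the plane spanned by $v$ and $\beta v$.

Otherwise $H$ is positive definite on $N_1$, by the claim. By invariance under $e^{t\beta}$, the derivative of $f$ in the directions $N_1$ vanishes along $N_0$. Hence $f(v_0+v_1)\ge f(v_0)$ for all small $v_0\in N_0$ and $v_1\in N_1$. The vector field $\beta_M$ vanishes on $N_0$, so $(\Phi,\beta)$ is constant there. Therefore
$$f(v_0)=\tfrac12|\beta+\Phi(v_0)-\mu|^2=f(x)+\tfrac12|\Phi(v_0)-\mu|^2\ge f(x),$$
and $x$ is a local minimum. ∎

## 4. The cone of highest weights

In this section $K$ is any compact connected Lie group, $L$ is a closed subgroup, possibly disconnected, and $\mathfrak q=\mathfrak l^\perp\subset\mathfrak k$. Let $Y$ be an $L$-stable irreducible closed algebraic subvariety of a unitary $L$-module $W$.

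Let $\mathcal O(K)=\mathbb C[K^{\mathbb C}]$ be the algebra of matrix coefficients of $K$. The algebra $\mathcal O(K)\otimes\mathbb C[Y]$ of functions on $K\times Y$ is a domain, since $K^{\mathbb C}\times Y$ is irreducible. Consider its subalgebra
$$A=\{F:\ F(kl,y)=F(k,ly)\text{ for all }l\in L\}=\mathbb C\big[K^{\mathbb C}\times^{L^{\mathbb C}}Y\big].$$
The group $K$ acts by left translation, so that $(\zeta F)(k,y)=\frac d{dt}\big|_{0}F(e^{-t\zeta}k,y)$. Let $\Gamma$ be the set of highest weights of $A$.

**Proposition B.** *The monoid $\Gamma$ is finitely generated, and*
$$\operatorname{cone}\Gamma=\big\{(z+\Phi_W(y))_+:\ z\in\mathfrak q,\ y\in Y\big\}.\tag{4.1}$$
*If $Y=W$, there is a constant $C$ such that every $\lambda\in\operatorname{cone}\Gamma$ arises from a pair $(z,y)$ with $|z|\le|\lambda|$ and $\|y\|^2\le C|\lambda|$.*

For the proof we need one inequality. Fix an orthonormal basis $(\zeta_a)$ of $\mathfrak k$. For $\xi\in\mathfrak k$ and a smooth vector $v$ of a unitary representation, put
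$$Q_\xi(v)=\sum_a\|\zeta_av-i(\xi,\zeta_a)v\|^2 .$$

**Lemma 2.** *On a finite direct sum of irreducible modules of highest weight $\nu$, we have $Q_\xi(v)\ge|\nu-\xi_+|^2\|v\|^2$.*

*Proof.* Let $\Omega=-\sum_a\zeta_a^2$ be the Casimir operator. Expanding the squares gives
$$Q_\xi(v)=\langle\Omega v,v\rangle-2\langle-i\xi v,v\rangle+|\xi|^2\|v\|^2 .$$
The operator $\Omega$ is a scalar. Evaluating it on a highest weight vector, with a basis that extends one of $\mathfrak t$, shows that $\Omega\ge|\nu|^2$. The eigenvalues of $-i\xi$ are the numbers $(\sigma,\xi_+)$, where $\sigma$ runs over the weights. They are at most $(\nu,\xi_+)$, since $\nu-\sigma$ is a sum of positive roots. ∎

*Proof of Proposition B.*

**Step 1: finite generation.** This is the classical argument of Hadziev and Grosshans. Let $R_\nu\subset\mathcal O(K)$ be the space of highest weight vectors of weight $\nu$ for left translation. By Peter–Weyl it is irreducible under right translation, so the products $R_\nu R_{\nu'}$ span $R_{\nu+\nu'}$. The monoid of dominant weights is finitely generated, hence so is the algebra $R=\bigoplus_\nu R_\nu$.

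By Hilbert's theorem, $(R\otimes\mathbb C[Y])^L$ is finitely generated. It is a domain graded by weights, and the weights that occur are exactly the elements of $\Gamma$. So $\Gamma$ is a monoid with finitely many generators $\nu_1,\dots,\nu_r$. Fix nonzero highest weight vectors $F_j\in A$ of weights $\nu_j$.

**Step 2: the inclusion $\subset$ in (4.1), and the estimate.** Let $\lambda\in\operatorname{cone}\Gamma$. By Carathéodory's theorem, $\lambda=\sum_{j\in J}a_j\nu_j$ with $a_j>0$ and $(\nu_j)_{j\in J}$ linearly independent. There are finitely many such sets $J$, so $\sum a_j\le C'|\lambda|$ with $C'$ independent of $\lambda$. The continuous function
$$h(k,y)=e^{-\|y\|^2/4}\prod_{j\in J}|F_j(k,y)|^{a_j}$$
on $K\times Y$ tends to $0$ at infinity. It is not identically zero, because $A$ is a domain. Let $(k,y)$ be a point where it is maximal. We differentiate $\log h$ there in three directions.

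*Along $K$.* Define a complex linear form on $\mathfrak k^{\mathbb C}$ by
$$\theta(\zeta)=\sum_{j\in J} a_j\frac{(\zeta F_j)(k,y)}{F_j(k,y)} .$$
It equals $i(\lambda,\cdot)$ on $\mathfrak t$ and vanishes on the positive root spaces. By maximality it is purely imaginary on $\mathfrak k$. It therefore also vanishes on the negative root spaces, which are the conjugates of the positive ones. Hence $\theta=i(\lambda,\cdot)$ on $\mathfrak k$.

*Along $i\mathfrak l$.* Let $\eta\in\mathfrak l$. Then $e^{s\eta}y\in Y$ for real $s$, hence for all complex $s$. The function $F_j(k,e^{s\eta}y)$ is holomorphic in $s$, and for real $s$ it equals $F_j(e^{s\operatorname{Ad}_k\eta}k,y)$. Therefore
$$
\begin{aligned}
0=\frac d{dt}\Big|_0\log h(k,e^{it\eta}y)
&=\operatorname{Re}\big(-i\,\theta(\operatorname{Ad}_k\eta)\big)-\tfrac i2\langle\eta y,y\rangle\\
&=\big(\operatorname{Ad}_k^{-1}\lambda-\Phi_W(y),\ \eta\big).
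\end{aligned}
$$
So $\operatorname{Ad}_k^{-1}\lambda=z+\Phi_W(y)$ with $z\in\mathfrak q$, which proves the inclusion. The sum is orthogonal, so $|z|\le|\lambda|$.

*Along the ray through $y$.* If $Y=W$, then $A$ is graded by degree in $y$, and we choose each $F_j$ homogeneous, of degree $d_j$ say. Differentiating $\log h(k,e^ty)$ at $t=0$ gives $\|y\|^2=2\sum a_jd_j\le C|\lambda|$.

**Step 3: the inclusion $\supset$ in (4.1).** Fix $y\in Y$ and $\xi\in\mathfrak q+\Phi_W(y)$. Let $d$ be the distance from $\xi_+$ to $\operatorname{cone}\Gamma$. This cone is closed by Step 1, so we must show that $d=0$.

Choose a ball $D$ about $0$ in $\mathfrak q$ so small that $(z,l)\mapsto e^zl$ is a diffeomorphism of $D\times L$ onto an open subset of $K$. Choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi^{-1}(1)=\{0\}$. Define $u\in C^\infty(K)$ by
$$u(e^zl)=\chi(z)\exp\Big(-i(\xi,z)+\tfrac12\langle ly-y,y\rangle\Big),$$
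and $u=0$ elsewhere. This function has three properties.

*(a) We have $|u|\le1$, with equality exactly on the stabilizer $L_y$.* Indeed, $|u(e^zl)|=\chi(z)e^{-\|ly-y\|^2/4}$.

*(b) The function $g=\sum_a|\zeta_au-i(\xi,\zeta_a)u|^2$ vanishes on $L_y$.* Both $u$ and $g$ are right $L_y$-invariant and $u(1)=1$. So it suffices to check that $(\zeta u)(1)=i(\xi,\zeta)$ for all $\zeta$. For $\zeta\in\mathfrak q$ this holds because $d\chi(0)=0$. For $\zeta\in\mathfrak l$ we have
$$(\zeta u)(1)=-\tfrac12\langle\zeta y,y\rangle=i(\Phi_W(y),\zeta)=i(\xi,\zeta).$$

*(c) Let $P_\nu$ be the projection of $L^2(K)$ onto its isotypic component of highest weight $\nu$ for left translation. Then $P_\nu(u^n)=0$ whenever $\nu\notin\Gamma$ and $n\ge1$.* Expanding the exponential writes $u^n$ as a uniformly convergent series $\sum_pc_pG_p(\cdot,y)$, where the $c_p$ are constants and
$$G_p(e^zl,w)=\chi(z)^ne^{-in(\xi,z)}\langle lw,y\rangle^p ,$$
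extended by zero. Each $G_p$ lies in $C^\infty(K)\otimes\mathbb C[Y]$ and satisfies $G_p(kl,w)=G_p(k,lw)$. Since $P_\nu$ commutes with right translations, $(P_\nu\otimes1)G_p$ lies in the $\nu$-isotypic component of $A$. That component is zero.

The operators $\zeta_a$ commute with the projections $P_\nu$. Moreover $|\nu-n\xi_+|\ge nd$ for every $\nu\in\Gamma$. Applying Lemma 2 to each isotypic component of $u^n$ and using (c), we obtain
$$n^2\int_K|u|^{2n-2}g\,dk=Q_{n\xi}(u^n)\ \ge\ n^2d^2\int_K|u|^{2n}\,dk .$$
Thus the continuous function $g-d^2|u|^2$ has nonnegative mean for the probability measure proportional to $|u|^{2n-2}dk$. By (a), the mass of this measure outside any neighbourhood of $L_y$ tends to $0$ as $n\to\infty$. By (a) and (b), the function equals $-d^2$ on $L_y$. Hence $-d^2\ge0$, and $d=0$. ∎

## 5. Proof of the theorem

Write $\Delta=\Delta(M)$. It is closed because $\Phi$ is proper, and connected because it equals $\phi(M)$. Given $m$ with $\mu=\Phi(m)\in\mathfrak t_+$, we use the normal form (2.2) on the invariant open set
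$$U=\{[k,z,w]:\ |z|<\delta,\ \|w\|<\delta\},$$
where $\delta$ is small. We abbreviate $\xi=z+\Phi_W(w)\in\mathfrak k_\mu$.

### Part (0)

The variety $Y_m$ is irreducible, since its coordinate ring is a domain by §4. Apply Proposition B with both groups equal to $K_\mu$ and with $Y=Y_m\subset V$. In this case $\mathfrak q=0$ and $A=\mathbb C[Y_m]$. So $\Delta(Y_m)=\operatorname{cone}\Gamma_m$ for every choice of embedding, and this cone is rational polyhedral.

Let $\xi'$ be the $K_\mu$-conjugate of $\xi$ in the chamber of $K_\mu$. That chamber is invariant under translation by $\mu$ and coincides with $\mathfrak t_+$ near $\mu$. So for small $\delta$ we have $\phi[k,z,w]=\mu+\xi'$ on $U$.

Apply Proposition B again, now to the groups $K_m\subset K_\mu$ and to $Y=W$. Again $A=\mathbb C[Y_m]$. Equation (4.1) and the estimate give an $\varepsilon>0$ such that
$$\Delta_m\cap B(\mu,2\varepsilon)\ \subset\ \phi(U)\ \subset\ \Delta_m,\tag{5.1}$$
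where $B$ denotes an open ball in $\mathfrak t$.

Let $\lambda\in B(\mu,\varepsilon)\cap\operatorname{int}\mathfrak t_+$, and let $\nu$ be the point of $\Delta_m$ nearest to $\lambda$. Then $|\nu-\mu|<2\varepsilon$. Since $U$ is invariant, $\nu=\Phi(x)$ for some $x\in U$. For every $y\in U$, (2.1) and (5.1) give
$$|\Phi(y)-\lambda|\ge|\phi(y)-\lambda|\ge|\nu-\lambda|=|\Phi(x)-\lambda| .$$
So $x$ is a local minimum of $|\Phi-\lambda|$. By Proposition A it is a global minimum. Since $\nu\in\Delta\subset\Phi(M)$, we conclude that
$$\operatorname{dist}(\lambda,\Delta)=\operatorname{dist}(\lambda,\Delta_m).$$
By continuity this holds for all $\lambda\in B(\mu,\varepsilon)\cap\mathfrak t_+$. Both sets are closed, and their intersections with $B(\mu,\varepsilon)$ lie in $\mathfrak t_+$. Hence
$$\Delta\cap B(\mu,\varepsilon)=\Delta_m\cap B(\mu,\varepsilon).\tag{5.2}$$

### Part (1)

By (5.2), $\Delta$ is locally a convex polyhedral cone. It is therefore convex, by the Tietze–Nakajima theorem. Convexity and (5.2) give
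$$\Delta_m=\mu+\mathbb R_{\ge0}(\Delta-\mu)\supset\Delta.\tag{5.3}$$

Conversely, let $\lambda\notin\Delta$, and let $\mu=\Phi(m)$ be the point of $\Delta$ nearest to $\lambda$. Then $\lambda\notin\Delta_m$, for otherwise (5.2) would put an initial piece of the segment $[\mu,\lambda]$ in $\Delta$. Thus $\Delta=\bigcap_m\Delta_m$.

Now let $\mu'=\Phi(m')\in\Delta\cap B(\mu,\varepsilon)$. By (5.2) and (5.3), $\Delta_{m'}=\mu'+\mathbb R_{\ge0}(\Delta_m-\mu')$. This cone is cut out by those of the finitely many inequalities defining $\Delta_m$ that are equalities at $\mu'$. So only finitely many cones occur near $\mu$. By compactness, only finitely many occur over any bounded set.

### Part (2)

Suppose (V) fails at $m$. Choose a nonzero $z\in\mathfrak k_\mu$ orthogonal to $[\mathfrak k_\mu,\mathfrak k_\mu]+\mathfrak k_m$. Then $z\in\mathfrak q$, and $z$ is central in $\mathfrak k_\mu$. So $z\in\mathfrak t$, and every root that vanishes on $\mu$ vanishes on $z$. For small $t$ of either sign, $\Phi[1,tz,0]=\mu+tz$ therefore lies in $\mathfrak t_+$, and hence in $\Delta$. Thus $\mu$ is not a vertex.

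Both (V) and the equation $K_\mu=[K_\mu,K_\mu]K_m$ say that $K_m$ maps onto the torus $K_\mu/[K_\mu,K_\mu]$, so they are equivalent. If $\mu$ is interior to $\mathfrak t_+$, then $K_\mu=T$, and they say that $K_m=T$.

### Part (3)

Let $x\in U$ and $\mathfrak h=\mathfrak k_{\Phi(x)}$, and suppose that $\mathfrak h=[\mathfrak h,\mathfrak h]+\mathfrak k_x$. We show that $\phi(x)=\mu$. The hypothesis is $K$-invariant, so we may assume $x=[1,z,w]$ and $\Phi(x)=\mu+\xi$.

The operator $\operatorname{ad}(\mu+\xi)$ preserves $\mathfrak k_\mu$ and $\mathfrak k_\mu^\perp$, and for small $\delta$ it is invertible on the latter. So $\mathfrak h$ is the centralizer of $\xi$ in $\mathfrak k_\mu$. In particular, $\xi\in\mathfrak h$ and $\xi\perp[\mathfrak h,\mathfrak h]$.

Each $\eta\in\mathfrak k_x$ lies in $\mathfrak l$ and annihilates $w$, so $(\xi,\eta)=\frac i2\langle\eta w,w\rangle=0$. Hence $\xi\perp\mathfrak h$. This forces $\xi=0$, so $\phi(x)=\mu$.

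It follows that $\Phi(E\cap U)\subset\{\mu\}$. By properness, the preimage of a compact subset of $\mathfrak t_+$ is covered by finitely many such sets $U$. So $\Phi(E)$ meets each compact set in finitely many points.

If $M$ is compact, then (1) shows that $\Delta$ is a convex polytope. Its vertices lie in $\Phi(E)$ by (2), and $\Phi(E)\subset\Delta$. So $\Delta$ is the convex hull of $\Phi(E)$. ∎

**Remark.** The two usual companions of the convexity theorem were not needed, but they follow at once. The map $\phi:M\to\Delta$ is open, by (5.1) and (5.2), because $\delta$ may be arbitrarily small. The fibres of $\Phi$ are connected, because each point of $\mathfrak t_+$ is the intersection of a nested sequence of closed balls in $\mathfrak k$ with centres in $\operatorname{int}\mathfrak t_+$. The preimages of these balls are compact, and they are connected by Proposition A.
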